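# Network-uniform estimates of epidemic arrival times using an absorbed heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine arrival times in the nonlinear meta-population SIR model when the mobility rate $\gamma$ is small. They are given by the linearized equation after two changes: a city stops exporting infection once it reaches a threshold, and the initial condition is modified by an explicit analytic function of the mobility matrix. We prove that the error is $O(\gamma^\delta)$ for some $\delta>0$, uniformly in the number of cities, the weights of the network and the distance from the origin. On a fixed network we deduce an explicit expansion through the constant term. It shows that the heat kernel estimate of Chen, Holzer and Shapiro has an error that diverges like $\log\log(1/\gamma)$.

**The time at which an epidemic reaches a distant city is often estimated by linearizing about the disease free state. How much is lost by ignoring saturation in the cities already infected? We show that the loss is unbounded as travel becomes rare, and that a linear equation with absorption recovers it on every network.**

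## I. Introduction

Meta-population models describe a worldwide epidemic as a reaction-diffusion system on a transportation network [6, 14]. When travel is slow compared with local growth, the disease passes from city to city as a front. Chen, Holzer and Shapiro [8] used this picture to estimate arrival times from the system linearized about the disease free state. Their main estimate keeps the first nonzero term of the heat kernel and is supported by simulations.

Our goal is an estimate whose error in the nonlinear system provably tends to zero, and does so uniformly over networks. Uniformity matters because real networks are large and have very unequal weights, so shortest routes need not dominate. It is also the main difficulty, since a small error made at each city could accumulate along a long route.

We give two predictions. The first, Theorem 1, uses a heat kernel with absorption and has a uniform error $O(\gamma^\delta)$. The second, Theorem 2, is a closed formula for a fixed network. It corrects the second and third terms of the expansion in [8].

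Earlier estimates based on effective distances or stochastic arguments include [6, 9, 11, 12]. For the model studied here, the linear arrival time is a lower bound for the nonlinear one. This was sketched in [8] and proved by Armbruster, Holzer, Roselli and Underwood [2], who also gave a formal city-by-city calculation and left a matching upper bound open. Putra, Oliveri, Thompson and Goriely [13] obtained nonlinear arrival times for the Fisher-KPP equation on networks by asymptotic methods. We know of no earlier error bound that is uniform over networks.

Several of our ideas come from the theory of fronts in homogeneous media. Linear equations with absorption explain Bramson's logarithmic delay [5, 10], which has also been proved on lattices and trees [1, 4]. Brunet and Derrida [7] solved a lattice equation that is linear up to a threshold. Berestycki, Brunet and Derrida [3] found an exact relation in which the nonlinearity enters through a Laplace transform, and our function $\Phi$ plays a similar role. These works use translation or radial symmetry, which a general network lacks.

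Section II describes the model and Section III states the predictions. Section IV proves them, and Section V discusses their scope.

## II. Meta-population SIR Model

We consider the model of [6, 8],

$$
\begin{aligned}
\partial_t s_k&=-\alpha s_kj_k+\gamma\sum_lP_{kl}(s_l-s_k),\\
\partial_t j_k&=\alpha s_kj_k-\beta j_k+\gamma\sum_lP_{kl}(j_l-j_k).
\end{aligned}\tag{1}
$$

Here $s_k$ and $j_k$ are the susceptible and infected proportions in city $k$, and $\alpha>\beta\ge0$. The case $\beta=0$ is the Fisher-KPP equation. The matrix $P$ is finite and row stochastic with zero diagonal. It need not be symmetric.

The epidemic starts in city $o$ with $(s_o,j_o)=(1-j_0,j_0)$, where $0<j_0<1$. Every other city starts at $(1,0)$. The bounds $s_k,j_k\ge0$ and $s_k+j_k\le1$ are preserved. We assume that every city is reachable, meaning that $(P^d)_{ko}>0$ for some $d$, and we let $d_k$ be the least such $d$. The arrival time at $m\ne o$ is

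$$T_m=\inf\{t\ge0: j_m(t)=\kappa\}.$$

Throughout we write

$$\lambda=\alpha-\beta,\qquad \Gamma=\lambda-\gamma,\qquad L=\log(1/\gamma),$$

$$Q=(\gamma P_{kl})_{k,l\ne o},\qquad b=(\gamma P_{ko})_{k\neq o}.$$

The predictions use two solutions of the model for an isolated city,

$$S'=-\alpha SJ,\qquad J'=(\alpha S-\beta)J.\tag{2}$$

The first starts from $(1-j_0,j_0)$. We call its infected component $j_*$ and put $f_*(t)=e^{-\lambda t}j_*(t)$.

The second, denoted $(S,J)$, is the orbit on the unstable manifold of $(1,0)$ with $e^{-\lambda x}J(x)\to1$ as $x\to-\infty$. We fix $0<\kappa<\sup J$ and let $t_\kappa$ be the first time at which $J=\kappa$. Then $J'>0$ on $(-\infty,t_\kappa]$.

The function $G(x)=e^{-\lambda x}J(x)$ satisfies $G'=-\alpha(1-S)G$ and decreases from $1$ to $0$. Hence $\nu(dx)=-G'(x)\,dx$ is a probability measure. Its density is $O(e^{-\lambda|x|})$, because $1-S\le Ce^{\lambda x}$ and $J\le1$. Define

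$$F(z)=\int_0^\infty e^{-zt}f_*(t)\,dt,\qquad \Phi(z)=\int_{\mathbb R} e^{-zx}\,\nu(dx),\qquad g=\frac F\Phi.\tag{3}$$

These functions are analytic near $0$ and depend only on $\alpha,\beta,j_0$. We write $F_0=F(0)=g(0)$. For example, when $\beta=0$,

$$\Phi(z)=\frac{\pi z/\lambda}{\sin(\pi z/\lambda)},\qquad F_0=\frac{j_0\log(1/j_0)}{\lambda(1-j_0)}.$$

## III. Arrival times: predictions

### A. Prediction via Absorbed Heat Kernel

Once a city saturates, its exports become negligible compared with the growth $e^{\Gamma t}$ ahead of the front. We therefore consider, for $k\ne o$,

$$
\begin{gathered}
\partial_ty_k=\Gamma y_k+\sum_{l\ne o}Q_{kl}\,y_l\,\mathbf 1_{\{t<\tau_l\}},\qquad y(0)=g(Q)\,b,\\
\tau_k=\inf\{t\ge0:y_k(t)\ge1\}.
\end{gathered}\tag{4}
$$

To solve (4), follow the linearized equation until a component reaches $1$, set the corresponding column of $Q$ to zero, and continue. There is at most one switch per city. The power series $g(Q)$ converges for small $\gamma$, since the row sums of $Q$ are at most $\gamma$.

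**Theorem 1.** *Fix $\alpha,\beta,j_0,\kappa$ as in Section II. There are constants $\gamma_0,\delta,C>0$, depending only on these four numbers, such that for all $0<\gamma<\gamma_0$, every network $P$ and every city $m\ne o$,*

$$|T_m-\tau_m-t_\kappa|\le C\gamma^\delta.\tag{5}$$

*If $g$ is replaced in (4) by its Taylor polynomial of degree $p-1$, then (5) holds with right side $CL^{-p}$, where $C$ and $\gamma_0$ also depend on $p$.*

The network may depend on $\gamma$ in any way, and $T_m$ may be arbitrarily large. The simplest choice, $y(0)=F_0b$, already has uniform error $O(1/L)$.

### B. Expansion on a Fixed Network

**Theorem 2.** *Fix $P$ and $m\neq o$. Let $d=d_m$ and $\rho=(P^d)_{mo}$. As $\gamma\to0$,*

$$T_m=\frac1\lambda\left[dL-(d-1)\log\frac L\lambda-\log\frac{F_0\,\rho\,d^{d-1}}{d!}\right]+t_\kappa+O\!\left(\frac{\log L}{L}\right).\tag{6}$$

The formula reflects the order of departures along a shortest route. The departure from the origin takes place within a time of order one. The departure from the $i$-th intermediate city must precede saturation there, at a time close to $iL/\lambda$. The admissible departure times fill a polytope of dimension $d-1$, with volume asymptotic to $(L/\lambda)^{d-1}d^{d-1}/d!$.

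### C. Comparison of predictions

The heat kernel estimate $T_m^{HK}$ of [8] is the solution of $j_0e^{\Gamma t}\rho(\gamma t)^d/d!=\kappa$. Taking logarithms gives

$$\lambda T_m^{HK}=dL-d\log\frac{dL}\lambda-\log\frac{j_0\rho}{\kappa\,d!}+O\!\left(\frac{\log L}L\right).$$

The exact linear arrival time has the same expansion, since the remaining terms of the heat kernel have relative size $O(\gamma L)$. Subtracting from (6),

$$T_m-T_m^{HK}=\frac1\lambda\log\frac{j_0\,dL}{\lambda F_0}+t_\kappa-\frac{\log\kappa}{\lambda}+O\!\left(\frac{\log L}L\right).\tag{7}$$

The linear prediction is therefore correct at leading order but early by an unbounded amount. The divergence is very slow, so (7) does not conflict with the numerical agreement reported in [8].

According to the comparison in [8], the coefficient of $-\lambda^{-1}\log L$ is $d$ for the heat kernel estimate, the linear spreading speed estimate and the deterministic estimate of [9]. It is $0$ for the Gumbel estimate of [9]. Its true value in (1) is $d-1$.

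## IV. Arrival times: predictions versus nonlinear dynamics

We first show that each city follows a time shift of $(S,J)$. We then bound the combined influence of all saturating cities on a given target by $O(1/L)$, which prevents errors from accumulating. Finally, we show that the choice $g=F/\Phi$ cancels this influence.

Set $\ell=L/(2\lambda)$, so that $e^{-\lambda\ell}=\gamma^{1/2}$. We always take $\gamma$ sufficiently small. Until Section IV D, all constants and smallness conditions depend only on $\alpha,\beta,j_0,\kappa$ and, where it appears, $p$. The exponent $\delta>0$ may be decreased finitely many times.

### A. Local Dynamics

Let $u_k=e^{-\Gamma t}j_k$, $v_k=1-s_k$ and $f=u_o$. Then $0\le u_k\le e^{-\Gamma t}$ and

$$u_k'=-\alpha v_ku_k+\sum_l\gamma P_{kl}u_l.$$

For $k\ne o$ define the accumulated import $a_k(t)=\sum_l\gamma P_{kl}\int_0^tu_l$. With vectors indexed by the cities other than $o$,

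$$a'=Qu+bf,\qquad a(0)=0,\qquad a_k-u_k=\alpha\int_0^tv_ku_k\ge0.\tag{8}$$

Write $A_k=a_k(\infty)=e^{-\Gamma\theta_k}$, which is positive by reachability, and set $A_o=1$. Since $0\le a_k'\le\gamma e^{-\Gamma t}$,

$$0\le A_k-a_k(t)\le\frac\gamma\Gamma e^{-\Gamma t},\qquad \theta_k\ge2\ell-C\qquad(k\ne o).\tag{9}$$

The difference between true saturation and an abrupt stop at time $\theta_k$ is measured by

$$D_k(x)=\frac{u_k(\theta_k+x)-\mathbf 1_{\{x<0\}}\,a_k(\theta_k+x)}{A_k},\qquad \mu(x)=G(x)-\mathbf 1_{\{x<0\}}.$$

We put $D_k(x)=0$ for $x<-\theta_k$.

**Lemma 3.** *For every $k\neq o$:*

1. $\sum_l\gamma P_{kl}A_l\le CA_k$.
2. $|D_k(x)|\le Ce^{-\Gamma|x|/2}$ *and* $|D_k(x)-\mu(x)|\le C\gamma^\delta e^{-\lambda|x|/4}$.
3. $T_k=\theta_k+t_\kappa+O(\gamma^{1/8})$.

*Moreover, $|f(t)-f_*(t)|\le C\gamma^\delta e^{-\lambda t/4}$.*

*Proof.* Letting $t\to\infty$ in (8) gives $\int_0^\infty u_l\ge A_l/\alpha$ for $l\ne o$. Also $f'\ge-\alpha f$ gives $\int_0^\infty f\ge j_0/\alpha$. Inserting these in the definition of $A_k$ proves part 1.

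Next put $\bar v_k=(4\alpha/\Gamma)A_k^{1/2}e^{\Gamma t/2}$. By part 1 and the Cauchy–Schwarz inequality, for $k\ne o$,

$$\sum_l\gamma P_{kl}\bar v_l\le(C\gamma)^{1/2}\bar v_k\le\Gamma\bar v_k/4.$$

Since $j_k\le\min(1,A_ke^{\Gamma t})$, we also have $\alpha j_k\le\Gamma\bar v_k/4$. Thus $\bar v_k'\ge\alpha j_k+\sum_l\gamma P_{kl}\bar v_l$, while $v_k$ satisfies the reverse inequality. As $\bar v_o\ge1\ge v_o$ and $v_k(0)=0$, comparison yields

$$v_k(t)\le Ce^{\Gamma(t-\theta_k)/2}.\tag{10}$$

With (8) and $u_k\le A_k$, this gives the first bound in part 2 for $x<0$. For $x\ge0$ it follows from $u_k\le e^{-\Gamma t}$.

Now write $t=\theta_k+x$ and

$$\Delta_1=e^{-\lambda x}j_k-G,\qquad \Delta_2=v_k-(1-S).$$

The travel terms in (1) are at most $\gamma$ in absolute value, so

$$
\begin{aligned}
\Delta_1'&=-\alpha v_k\Delta_1-\alpha G\Delta_2+O(\gamma e^{-\lambda x}),\\
\Delta_2'&=-\alpha j_k\Delta_2+\alpha Se^{\lambda x}\Delta_1+O(\gamma).
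\end{aligned}
$$

For $x\le0$, the function $E=|\Delta_1|+e^{-\lambda x/4}|\Delta_2|$ therefore satisfies

$$E'\le\alpha e^{\lambda x/4}E+2\gamma e^{-\lambda x}$$

almost everywhere. At $x=-\ell$, the bounds (9), (10) and the bound on $D_k$ show that $\Delta_1$ and $\Delta_2$ are $O(\gamma^{1/4})$. Hence $E(-\ell)=O(\gamma^{1/8})$, and Gronwall's inequality gives $E=O(\gamma^{1/8})$ on $[-\ell,0]$. For $x\ge0$, Gronwall's inequality for (2) gives

$$|s_k-S|+|j_k-J|\le C\gamma^{1/8}e^{Kx},\qquad K=K(\alpha,\beta).$$

For $x\le-\ell$, both $j_k$ and $J$ are $O(\gamma^{1/2})$. Thus $j_k-J=O(\gamma^{1/8})$ for all $-\theta_k\le x\le t_\kappa+1$. Part 3 follows because $J'>0$ up to and including $t_\kappa$.

Together with (9), these estimates give $|D_k-\mu|\le C\gamma^{1/8}e^{K|x|}$ for $x\ge-\ell$. We also have $|D_k-\mu|\le Ce^{-\Gamma|x|/2}$ for all $x$. A weighted geometric mean of the two bounds proves the second estimate in part 2 for $x\ge-\ell$. For $x<-\ell$ the latter bound suffices.

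Finally, Gronwall's inequality gives $|f-f_*|\le C\gamma e^{Kt}$, and both functions are at most $e^{-\Gamma t}$. Another geometric mean proves the last claim. ∎

### B. Bounds for the Absorbed Heat Kernel

Fix a target $m\ne o$, and let $\chi(t)$ be the diagonal matrix with entries $\chi_k(t)=\mathbf 1_{\{t<\theta_k\}}$. Let the row vector $\varphi(t)$, $t\in\mathbb R$, solve

$$\varphi'=-\varphi Q\chi,\qquad \varphi(t)=\mathbf e_m^T\quad\text{for }t\ge\max_k\theta_k.$$

Its entries are nonnegative and nonincreasing. If $X'=Q\chi X+H$ on $[t_0,\infty)$ with $H$ integrable, then differentiating $\varphi X$ gives

$$X_m(\infty)=\varphi(t_0)X(t_0)+\int_{t_0}^\infty\varphi H\,dt.\tag{11}$$

Define the nonnegative, nonincreasing functions

$$V(t)=\varphi(t)b,\qquad R_k(t)=(\varphi(t)Q)_k,\qquad \Pi(x)=\sum_{k\ne o}A_kR_k(\theta_k+x).$$

The function $\Pi$ measures the total effect on $m$ of exports made at time $x$ relative to each city's saturation.

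Let $\operatorname{vol}_t(x_1,\dots,x_n)$ be the volume of

$$\{t\le t_1\le\dots\le t_n:\ t_i\le x_i\text{ for all }i\},$$

with value $1$ when $n=0$. This set is a form of the Pitman–Stanley polytope [15]. Iterating the equation for $\varphi$ gives

$$V(t)=\sum b_{k_1}Q_{k_2k_1}\cdots Q_{k_nk_{n-1}}\operatorname{vol}_t(\theta_{k_1},\dots,\theta_{k_{n-1}}).\tag{12}$$

The sum runs over all $n\geq1$ and all walks $k_1,\dots,k_n=m$ avoiding $o$. The same formula, with $Q_{k_1k}$ in place of $b_{k_1}$, represents $R_k(t)$.

**Lemma 4.** *If $x_i\ge t_*+i\ell$ for $1\le i\le n$, then for $t\le t_*$,*

$$\operatorname{vol}_t(x_1,\dots,x_n)\le e^{2(t_*-t)/\ell}\operatorname{vol}_{t_*}(x_1,\dots,x_n).$$

*Proof.* We may take $t_*=0$. Put $w_i(t)=\operatorname{vol}_t(x_i,\dots,x_n)$, with $w_{n+1}=1$, and $\psi_i(t)=(i\ell-t)e^{-t/\ell}$. For $t<i\ell$ and $i\le n$ we have $w_i'=-w_{i+1}$ and $\psi_i'=-\psi_{i+1}/\ell$.

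We claim that $w_i/\psi_i$ is nondecreasing on $t<i\ell$. This holds for $i=n+1$, since $\psi_{n+1}$ is positive and decreasing there. If it holds for $i+1$, then

$$w_i(t)\ge\int_t^{i\ell}w_{i+1}\ge\frac{w_{i+1}(t)}{\psi_{i+1}(t)}\int_t^{i\ell}\psi_{i+1}=\frac{\ell\,\psi_i(t)\,w_{i+1}(t)}{\psi_{i+1}(t)}.$$

This says $w_i'/w_i\ge\psi_i'/\psi_i$, which proves the claim. For $t\le0$ we conclude that $w_1(t)/w_1(0)\le(1+|t|/\ell)e^{|t|/\ell}\le e^{2|t|/\ell}$. ∎

**Proposition 5.** *Let $B_i=\varphi(0)Q^ib$. For all $x\in\mathbb R$ and $i\ge0$,*

$$A_m=F_0V(0)\bigl(1+O(1/L)\bigr),\tag{13}$$

$$V(x)\le CA_me^{2|x|/\ell},\qquad \Pi(x)\le\frac{CA_m}{\ell}e^{2|x|/\ell},\qquad B_i\le CA_m\Big(\frac{2e}\ell\Big)^i.\tag{14}$$

*Proof. Step 1: a time shift bounds $\Pi$ by $V$.* For $\zeta\ge0$, apply (11) to $X(t)=a(t+\zeta)$ with $t_0=-\zeta$. By (8),

$$A_m=\int_0^\infty f(t)V(t-\zeta)\,dt+\sum_{k\ne o}\int_{-\zeta}^\infty\bigl[u_k(t+\zeta)-\chi_k(t)a_k(t+\zeta)\bigr]R_k(t)\,dt.\tag{15}$$

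Take $\zeta=x+\ell$ with $x\ge0$. The bracket has three properties.

- It is nonpositive for $t<\theta_k$, by (8).
- It is at most $-A_k/2$ for $\theta_k-x-\ell/2<t<\theta_k-x$. Indeed, $t+\zeta\ge\theta_k+\ell/2$ there, so we can use (9) and $u_k(t+\zeta)\le e^{-\Gamma(t+\zeta)}$.
- Its integral over $t\ge\theta_k$ is at most $A_k/\Gamma$, and it is nonnegative on that range.

Since $V$ and $R_k$ are nonincreasing and $\int_0^\infty f\le1/\Gamma$, we obtain

$$0\le\Gamma^{-1}V(-x-\ell)-\bigl(\ell/4-\Gamma^{-1}\bigr)\Pi(-x).$$

Therefore

$$\Pi(-x)\le\frac C\ell V(-x-\ell),\qquad x\ge0.\tag{16}$$

*Step 2: splitting walks bounds $V$ by $\Pi$.* Let $x\ge0$ and expand $V(-x)$ by (12). Call an index $i\le n-1$ of a walk *early* if $\theta_{k_i}<i\ell$. By Lemma 4, walks with no early index contribute at most $e^{2x/\ell}V(0)$.

Consider a walk whose last early index is $i$, and put $k=k_i$. The later indices satisfy $\theta_{k_{i+i'}}\ge(i+i')\ell\ge\theta_k+i'\ell$, so Lemma 4 applies to them with $t_*=\theta_k$. Let $\omega=\operatorname{vol}_{\theta_k}(\theta_{k_{i+1}},\dots,\theta_{k_{n-1}})$. Dropping the upper constraints with index below $i$, we bound the volume of the walk by

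$$\omega\int_{-x}^{\theta_k}\frac{(t+x)^{i-1}}{(i-1)!}\,e^{2(\theta_k-t)/\ell}\,dt\le\omega\Big(\frac\ell2\Big)^ie^{2i}e^{2x/\ell}.$$

For fixed $i$ and $k$, the initial segments have total weight $(Q^{i-1}b)_k\le\gamma^i$. The final segments, weighted by $\omega$, sum to at most $R_k(\theta_k)$. Since $i$ is early, $1=A_ke^{\Gamma\theta_k}\le A_k\gamma^{-i/2}$. Summing over $i$ and $k$, walks with an early index contribute at most

$$e^{2x/\ell}\,\Pi(0)\sum_{i\ge1}\bigl(e^2\ell\gamma^{1/2}/2\bigr)^i.$$

Hence

$$V(-x)\le e^{2x/\ell}\bigl(V(0)+C\ell\gamma^{1/2}\,\Pi(0)\bigr),\qquad x\ge0.\tag{17}$$

*Step 3: closing the estimates.* Use (17) at $x=\ell$ and (16) at $x=0$ to get

$$V(-\ell)\le e^2V(0)+C\gamma^{1/2}V(-\ell).$$

The quantity $V(-\ell)$ is finite, so $V(-\ell)\le CV(0)$ and $\Pi(0)\le CV(0)/\ell$. Now (16), (17) and monotonicity give the first two bounds of (14), with $V(0)$ in place of $A_m$.

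By (9), $\chi(t)$ is the identity for $t\le\ell$. Thus

$$\varphi(t)=\varphi(0)e^{-tQ}\qquad(t\le\ell),\tag{18}$$

and $V(-x)=\sum_iB_ix^i/i!$ for $x\geq 0$. All terms are nonnegative. Taking $x=i\ell/2$ gives the third bound of (14), again with $V(0)$ in place of $A_m$.

At $\zeta=0$, identity (15) reads

$$A_m=\int_0^\infty fV\,dt+\sum_{k\ne o}A_k\int_{\mathbb R}D_k(x)R_k(\theta_k+x)\,dx.\tag{19}$$

By Lemma 3, the sum is at most $C\int e^{-\Gamma|x|/2}\Pi(x)\,dx=O(V(0)/\ell)$ in absolute value. For $t\ge0$ we have $0\le-V'(t)\le B_1\le CV(0)/\ell$, so the first integral is $V(0)(F_0+O(1/\ell))$. This proves (13), and hence (14). ∎

### C. Accuracy of the Absorbed Heat Kernel Estimate

For a power series $q(z)=\sum q_iz^i$, write $\langle q\rangle=\varphi(0)q(Q)b$. By (14),

$$|\langle q\rangle|\le CA_m\sum_i|q_i|(2e/\ell)^i.\tag{20}$$

From now on, either $q=g$ and $\varepsilon=\gamma^\delta$, or $q$ is the Taylor polynomial of $g$ of degree $p-1$ and $\varepsilon=L^{-p}$. By (20), both $\langle e^{-xz}q\rangle$ and $\langle e^{-xz}\rangle$ are $O(A_me^{2e|x|/\ell})$ for real $x$.

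In (19), replace $f$ by $f_*$ and $D_k$ by $\mu$. By Lemma 3 and (14), the error is $O(\gamma^\delta A_m)$. By (18), $V(t)=\langle e^{-tz}\rangle$ for $t\le\ell$. The range $t>\ell$ contributes $O(\gamma^\delta A_m)$ to the integral of either function against $f_*$, since $f_*\le e^{-\lambda t}$. Consequently

$$A_m=\langle F\rangle+\int_{\mathbb R}\mu\,\Pi\,dx+O(\gamma^\delta A_m).\tag{21}$$

We next show that the absorbed linear equation satisfies the same relation.

**Lemma 6.** *Let $0<\eta\le1$, and suppose that $|\sigma_k-\theta_k|\le\eta$ for every $k\ne o$. Let $h$ solve*

$$h_k'=\sum_{l\ne o}Q_{kl}h_l\mathbf 1_{\{t<\sigma_l\}},\qquad h(0)=q(Q)b.$$

*Then, uniformly in $k$ and $t\ge0$,*

$$e^{\Gamma t}h_k(t)=e^{\Gamma(t-\theta_k)}\bigl(1+O(\varepsilon+\eta/\ell)\bigr)+O(\gamma).\tag{22}$$

*Proof.* Let $\bar q(z)=\sum|q_i|z^i$. Componentwise, $|h|$ is bounded by the solution with switching times $\theta_k+1$ and initial value $\bar q(Q)b$. That solution is nondecreasing, and its $m$-th component tends to $\varphi(-1)\bar q(Q)b=\langle e^z\bar q\rangle\le CA_m$. Since $m$ is arbitrary, $|h_k|\le CA_k$ for all $k$.

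If $t<\sigma_l$, then $A_l\le Ce^{-\Gamma t}$. Thus $|h_k'|\le C\gamma e^{-\Gamma t}$, and

$$h_k(t)=h_k(\infty)+O(\gamma e^{-\Gamma t}).\tag{23}$$

Write $h_k(\infty)=A_k(1+\xi_k)$ and $\xi=\max_k|\xi_k|$. It remains to bound $\xi$.

For $|x|\le\ell$, apply (11) to $X(t)=h(t-x)$ with $t_0=x$. Using (18), and with oriented integrals,

$$h_m(\infty)=\langle e^{-xz}q\rangle+\sum_{k\ne o}\int_{\theta_k}^{\sigma_k+x}h_k(t-x)R_k(t)\,dt.$$

Changing each upper limit to $\theta_k+x$ costs at most $C\eta\,\Pi(-\ell-1)\le C\eta A_m/\ell$. In the resulting integrals $t-x\ge\theta_k-\ell$, so (23) gives $h_k(t-x)=A_k(1+O(\xi+\gamma^{1/2}))$. Therefore

$$h_m(\infty)=\langle e^{-xz}q\rangle+\int_0^x\Pi+O\!\left(\frac{A_m}{\ell}\bigl(\eta+(\xi+\gamma^{1/2})|x|\bigr)\right).$$

Integrate this identity against $\nu(dx)$ over $|x|\le\ell$. The density of $\nu$ is $O(e^{-\lambda|x|})$. By (14) and (20), extending the integrals of $h_m(\infty)$, $\langle e^{-xz}q\rangle$ and $\int_0^x\Pi$ to $\mathbb R$ costs $O(\gamma^\delta A_m)$. Fubini's theorem gives

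$$\int\langle e^{-xz}q\rangle\,\nu(dx)=\langle\Phi q\rangle,\qquad \int\Big(\int_0^x\Pi\Big)\nu(dx)=\int\mu\,\Pi\,dx.$$

The second identity uses $\nu((x,\infty))=G(x)$. We obtain

$$h_m(\infty)=\langle\Phi q\rangle+\int\mu\,\Pi\,dx+O\!\left(A_m\Big(\gamma^\delta+\frac{\eta+\xi}\ell\Big)\right).\tag{24}$$

Subtract (21) from (24). The terms containing $\Pi$ cancel. The function $\Phi q-F=\Phi\,(q-g)$ is either zero or vanishes to order at least $p$ at the origin, so (20) gives $|\langle\Phi q-F\rangle|\le C\varepsilon A_m$. Hence

$$|\xi_m|\le C\bigl(\varepsilon+(\eta+\xi)/\ell\bigr).$$

Maximizing over $m$ and absorbing $C\xi/\ell$ gives $\xi\le C(\varepsilon+\eta/\ell)$. With (23), this proves (22). ∎

*Proof of Theorem 1.* By (22), there is a constant $C_1$ such that, for every $\sigma$ as in Lemma 6, the first time $\tau_k^\sigma$ at which $e^{\Gamma t}h_k\ge1$ satisfies

$$|\tau_k^\sigma-\theta_k|\le C_1(\varepsilon+\eta/\ell).$$

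Choose $\eta=2C_1\varepsilon$. For small $\gamma$ we then have $\eta\le1$ and $|\tau_k^\sigma-\theta_k|<\eta$.

Let $y$ and $\tau_k\in[0,\infty]$ be given by (4) with initial value $q(Q)b$. Take $\sigma_k$ to be the point of $[\theta_k-\eta,\theta_k+\eta]$ nearest to $\tau_k$. Suppose that $\sigma\ne\tau$. Let $t^*$ be the least value of $\min(\sigma_k,\tau_k)$ among indices with $\sigma_k\ne\tau_k$, and let $k$ attain it. The two systems have the same coefficients before $t^*$, so $y=e^{\Gamma t}h$ on $[0,t^*]$.

- If $\tau_k<\sigma_k$, then $\tau_k^\sigma=\tau_k<\theta_k-\eta$.
- If $\tau_k>\sigma_k$, then $y_k<1$ on $[0,t^*]$, and so $\tau_k^\sigma>t^*=\theta_k+\eta$.

Both cases are impossible. Thus $|\tau_k-\theta_k|\le2C_1\varepsilon$ for all $k$, and part 3 of Lemma 3 completes the proof. ∎

### D. Accuracy of the Expansion

*Proof of Theorem 2.* Constants may now depend on $P$. Applying part 1 of Lemma 3 along a shortest path gives $A_k\ge c\gamma^{d_k}$, so $\theta_k\le d_kL/\Gamma+C$.

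In (12) at $t=0$, the walks $k_1,\dots,k_n$ have total weight at most $\gamma^n$, and each has volume at most $(CL)^{n-1}/(n-1)!$. Those with $n>d$ contribute $O(\gamma^{d+1}L^d)$, and there are none with $n<d$. By (13), $A_m\le C\gamma^dL^{d-1}$. This holds for every target, so

$$\theta_k=d_kL/\lambda+O(\log L).$$

The walks with $n=d$ have total weight $\gamma^d\rho$ and satisfy $d_{k_i}=i$. The volume is monotone in its arguments and homogeneous of degree $d-1$. Each such walk therefore has volume

$$\Big(\frac L\lambda\Big)^{d-1}\operatorname{vol}_0(1,\dots,d-1)\Big(1+O\Big(\frac{\log L}L\Big)\Big).$$

For $t\le1$ and $n\ge1$ we have the classical formula [15]

$$\operatorname{vol}_t(1,\dots,n)=\frac{(1-t)(n+1-t)^{n-1}}{n!}.$$

It follows by induction on $n$: both sides vanish at $t=1$ and have derivative $-\operatorname{vol}_{t-1}(1,\dots,n-1)$. Hence $\operatorname{vol}_0(1,\dots,d-1)=d^{d-1}/d!$, including when $d=1$. Now (13) gives

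$$e^{-\Gamma\theta_m}=F_0\,\rho\,\gamma^d\Big(\frac L\lambda\Big)^{d-1}\frac{d^{d-1}}{d!}\Big(1+O\Big(\frac{\log L}L\Big)\Big).$$

Take logarithms, use $\Gamma\theta_m=\lambda\theta_m+O(\gamma L)$, and apply part 3 of Lemma 3. ∎

## V. Conclusions

For small mobility, arrival times in the nonlinear SIR model are determined by a linear equation with absorption, up to an error $O(\gamma^\delta)$ that is uniform over all networks and cities. The local nonlinearity enters only through the shift $t_\kappa$ and the function $g$ acting on the initial condition. Absorption cannot be omitted, since (7) shows that the error of the free heat kernel diverges even on a fixed network.

The results hold for fixed $j_0$ and $\kappa$. We have not optimized $\delta$ or evaluated $C$ and $\gamma_0$, and we have not tested the estimates at the mobility rates of real airline networks. The proof also uses the fact that all cities have the same growth rate. It would be interesting to find a uniform estimate for city dependent rates, and for stochastic models in which the first imported cases arrive at random.
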